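\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}

\title{Real and strongly real classes of unitary groups:\\ characteristic two and all central quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the real and the strongly real elements of every group $H/Z$, where $SU_n(q)\le H\le GU_n(q)$ and $Z$ is a group of scalars in $H$, for all $n$ and $q$. This includes the simple groups $PSU_n(q)$. For even $q$ it completes the classification of strongly real classes of $GU_n(q)$ and $SU_n(q)$, which was left open by Gates, Singh and Vinroot and by Schaeffer Fry and Vinroot. We also characterize the products of two involutions in a unitary group over an arbitrary field of characteristic two.
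\end{abstract}

\section{Introduction}

An element of a group is \emph{real} if it is conjugate to its inverse. It is \emph{strongly real} if it is inverted by an involution, or equivalently if it is a product of two involutions. Here an involution is any element $s$ with $s^2=1$.

\subsection*{Previous results}

Schaeffer Fry and Vinroot \cite{SV} classified the real classes of $SU_n(q)$. Amparo and Vinroot \cite{AV} later classified the real classes of $PGU_n(q)$. For odd $q$, the strongly real classes of $GU_n(q)$ were classified by Gates, Singh and Vinroot \cite{GSV}, and those of $SU_n(q)$ in \cite{SV}. In the linear case, Gill and Singh \cite{GS} also treated $PSL_n(q)$ and its covers. I know of no corresponding classification for $PSU_n(q)$.

For even $q$, the paper \cite{SV} reduces strong reality in $SU_n(q)$ to strong reality in $GU_n(q)$, where only partial results were known. Gow and Vinroot \cite{GV} showed that elements of an embedded symplectic group are strongly real, and that regular unipotent elements in odd dimension $n\ge3$ are not. Further cases are settled in \cite{GSV}, which shows that lying in a symplectic group is not necessary. Over general fields, B\"unger \cite{Bu} characterized the products of two unitary involutions in characteristic different from two. See \cite{dSP} for an account of this result and of those for the other classical groups.

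\subsection*{New results}

Let $C\le\F_{q^2}^\times$ be the cyclic group of order $q+1$, identified with the scalars in $GU_n(q)$. Let $C^d$ be its subgroup of $d$th powers, and write $n_2$ for the $2$-part of $n$. For $g\in GU_n(q)$ and $\alpha\in\overline{\F}_q^{\,\times}$, let $m_j(\alpha)$ be the number of Jordan blocks of $g$ of size $j$ and eigenvalue $\alpha$. Let $\mu_\alpha(g)$ be the partition with these multiplicities. For $\zeta\in C$, call $g$ \emph{$\zeta$-real} if $\mu_\alpha(g)=\mu_{\zeta/\alpha}(g)$ for all $\alpha$.

In Theorems \ref{real}--\ref{odd},
\[
SU_n(q)\le H\le GU_n(q),\qquad Z\le H\cap C,\qquad g\in H .
\]

\begin{theorem}\label{real}
Suppose that $q\equiv3\pmod4$, that $n$ is even, and that $n_2$ divides both $[GU_n(q):H]$ and the size of every Jordan block of $g$. Then $gZ$ is not real in $H/Z$. In all other cases, $gZ$ is real in $H/Z$ if and only if $g$ is $\zeta$-real for some $\zeta\in Z$.
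\end{theorem}

The case $H=SU_n(q)$, $Z=1$ is a shorter form of the main theorem of \cite{SV}. Our proof does not use that theorem.

Call a partition \emph{admissible} if, for every odd $j\ge1$ that is not a part, the number of odd parts greater than $j$ is even. Equivalently, if the odd parts are $o_1\ge\dots\ge o_l$, then the differences $o_1-o_2,\ o_3-o_4,\dots$ are all at most $2$, and $o_l=1$ when $l$ is odd. For example, $(5,3)$ and $(5,3,3,1)$ are admissible, while $(5,1)$ and $(5,4,2,1)$ are not.

\begin{theorem}\label{even}
Let $q$ be even. Then $gZ$ is strongly real in $H/Z$ if and only if, for some $\alpha\in Z$, the element $g$ is $\alpha^2$-real and $\mu_\alpha(g)$ is admissible. In particular, a real element $g$ of $GU_n(q)$ or $SU_n(q)$ is strongly real if and only if $\mu_1(g)$ is admissible.
\end{theorem}

For odd $q$, call a Jordan block \emph{$\zeta$-special} if its eigenvalue $\alpha$ satisfies $\alpha^2=\zeta$. Call a $\zeta$-real element \emph{$\zeta$-orthogonal} if $m_j(\alpha)$ is even for both such $\alpha$ and all even $j$. Call it \emph{$\zeta$-symplectic} if $m_j(\alpha)$ is even for both such $\alpha$ and all odd $j$. Put
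\[
\Sigma=\{\lambda\in Z:\ (-\lambda)^{n/2}\in\det H\}\quad(n\text{ even}),\qquad \Sigma=\varnothing\quad(n\text{ odd}).
\]

\begin{theorem}\label{odd}
Let $q$ be odd. Then $gZ$ is strongly real in $H/Z$ if and only if there is $\zeta\in Z$ such that $g$ is $\zeta$-real and at least one of the following holds.
\begin{enumerate}
\item[(a)] $\zeta\in C^2$, the element $g$ is $\zeta$-orthogonal, and either $g$ has a $\zeta$-special block of odd size or $\Sigma\cap C^2\ne\varnothing$.
\item[(b)] $\Sigma\not\subseteq C^2$, and either $\zeta\notin C^2$ or $g$ is $\zeta$-symplectic.
\end{enumerate}
\end{theorem}

For $PSU_n(q)$ with $n$ even we have $\Sigma=\{-c: c\in C,\ c^{n/2}=1\}$, and $-1\in C^2$ exactly when $q\equiv3\pmod 4$. So for these groups
\begin{align*}
\Sigma\cap C^2\neq\varnothing&\iff q\equiv3\ (\mathrm{mod}\ 4)\ \text{ or }\ 4\mid n,\\
\Sigma\not\subseteq C^2&\iff q\equiv1\ (\mathrm{mod}\ 4)\ \text{ or }\ (q+1)_2\mid n/2 .
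\end{align*}
The finitely many exceptional covers of the groups $PSU_n(q)$ are not considered here.

Theorem \ref{even} comes from a result over arbitrary fields. Let $K/k$ be a separable quadratic extension of characteristic two, and let $V$ be a nondegenerate Hermitian space over $K$ of dimension $n$. For $g\in U(V)$ put $N=g-1$ and
\begin{equation}\label{Mj}
M_j=\ker N^j/(\ker N^{j-1}+N\ker N^{j+1}).
\end{equation}
With the form $\langle N^{j-1}v,w\rangle$, this is a nondegenerate Hermitian space, one of Wall's invariants of $g$. For odd $j$, let $A_j$ be the anisotropic part of $M_j\perp M_{j+2}\perp M_{j+4}\perp\cdots$.

\begin{theorem}\label{field}
In characteristic two, $g$ is a product of two involutions of $U(V)$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] For every odd $j$, the space $A_j$ embeds isometrically in $M_j$.
\item[(b)] The space $N^nV$ has a basis in which the Gram matrix and the matrix of $g$ have entries in $k$.
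\end{enumerate}
\end{theorem}

Finally, we obtain the counterpart for even $q$ of the enumeration in \cite{GSV}.

\begin{corollary}\label{count}
For even $q$, the number of strongly real classes of $GU_n(q)$ is the coefficient of $x^n$ in
\[
(1+x)\prod_{i\ge1}\frac{(1+x^{2i})(1+x^{4i})}{1-qx^{2i}} .
\]
In particular, $GU_{2m}(q)$ and $GU_{2m+1}(q)$ have equally many strongly real classes.
\end{corollary}

Besides Witt's theory of Hermitian forms and the Lang--Steinberg theorem, we use two published results.
\begin{itemize}
\item (Ennola \cite{En}, Wall \cite{Wa}.) The Jordan form gives a bijection from the conjugacy classes of $GU_n(q)$ to the arrays $(m_j(\alpha))$ with $m_j(\alpha)=m_j(\alpha^{-q})$ and $\sum_{j,\alpha} j\,m_j(\alpha)=n$. Thus $g$ is $\zeta$-real if and only if it is conjugate to $\zeta g^{-1}$ in $GU_n(q)$.
\item (Gow \cite{Go}, Ellers and Nolte \cite{EN}.) Every element of a symplectic group over a field of characteristic two is a product of two involutions of that group. This is used only for condition (b) of Theorem \ref{field}.
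\end{itemize}

\section{Unipotent isometries}\label{prelim}

In this section $K/k$ is a separable quadratic extension of any characteristic, with conjugation $\xi\mapsto\bar\xi$. Hermitian spaces are finite-dimensional and nondegenerate, and forms are linear in the first variable. For $c\in k^\times$, let $[c]$ be the line with Gram matrix $(c)$. We write $\sim$ for Witt equivalence. Recall that a nonzero Hermitian form has a nonisotropic vector, and that $V\sim L/L^\perp$ whenever $L^\perp\subseteq L\subseteq V$.

Fix $\omega,\theta\in K^\times$ with $\omega+\bar\omega=1$ and $\bar\theta=-\theta$. In characteristic two take $\theta=1$; otherwise take $\omega=1/2$. For a unipotent $u\in U(V)$ put
\[
N=u-1,\qquad Y=\theta(u-1)(\omega u+\bar\omega)^{-1}=\theta N(1+\omega N)^{-1}.
\]
Then $Y$ is nilpotent and self-adjoint. It determines $u$, since $N=Y(\theta-\omega Y)^{-1}$. Define $M_j$ by \eqref{Mj}, and give it the Hermitian form
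\[
\langle Y^{j-1}v,w\rangle=\theta^{j-1}\langle N^{j-1}v,w\rangle\qquad(v,w\in\ker N^j).
\]
Its dimension $m_j$ is the number of Jordan blocks of size $j$.

Write $B_j(c)$ for a pair $(V,u)$ having a basis $v,Yv,\dots,Y^{j-1}v$ with $Y^jv=0$, $\langle Y^{j-1}v,v\rangle=c$, and $\langle Y^iv,v\rangle=0$ for $i<j-1$. For this pair $M_j\cong[c]$. The next lemma is part of Wall's classification \cite{Wa}; we include the short proof.

\begin{lemma}\label{wall}
Each $M_j$ is nondegenerate. If $M_j\cong[c_{j1}]\perp[c_{j2}]\perp\cdots$ are any diagonalizations, then $(V,u)$ is the orthogonal sum of the $B_j(c_{ji})$. Moreover $V\sim M_1\perp M_3\perp M_5\perp\cdots$.
\end{lemma}

\begin{proof}
Let $j$ be the largest block size. The form on $M_j=V/\ker Y^{j-1}$ is nonzero. Take any $v$ with $c=\langle Y^{j-1}v,v\rangle\neq0$.

For $1\le d<j$, replacing $v$ by $v+\xi Y^dv$ leaves $\langle Y^iv,v\rangle$ unchanged for $i>j-1-d$, and adds $(\xi+\bar\xi)c$ to it for $i=j-1-d$. These values lie in $k$, and the trace $K\to k$ is onto. So taking $d=1,\dots,j-1$ in turn, we can make $v$ generate a copy of $B_j(c)$. This is nondegenerate and splits off orthogonally.

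By induction, $(V,u)$ is an orthogonal sum of such blocks, so each $M_j$ is nondegenerate. Since $c$ was any nonzero value represented by $M_j$, induction and Witt cancellation give the second assertion. Finally, the space $B_j(c)$ is hyperbolic for even $j$, and is Witt equivalent to $[c]$ for odd $j$.
\end{proof}

Suppose $V=P\oplus P'$ with $P$ and $P'$ totally isotropic. Each $x\in GL(P)$ extends uniquely to an element $\hat x\in U(V)$ preserving $P'$. The map $x\mapsto\hat x$ is a homomorphism, and $\hat c=c$ for scalars with $c\bar c=1$. If $x$ is a single unipotent Jordan block of size $j$, write $D_j$ for the pair $(V,\hat x)$. It has two blocks of size $j$, and its $M_j$ is a hyperbolic plane.

Every unipotent element of $GL(P)$ is inverted by an involution: on each block $K[X]/(X-1)^j$, use the automorphism $X\mapsto X^{-1}$. In particular, $D_j$ is strongly real.

\section{Characteristic two: proof of Theorem \ref{field}}

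In this section $K$ has characteristic two. The Fitting decomposition $V=\ker N^n\oplus N^nV$ is orthogonal, and it is preserved by every element that inverts $g$. So $g$ is strongly real if and only if both of its restrictions are. We treat the two summands separately.

\subsection{The unipotent part: necessity}

\begin{lemma}\label{nec}
If a unipotent $u\in U(V)$ is a product $st$ of unitary involutions, then $A_j$ embeds in $M_j$ for every odd $j$.
\end{lemma}

\begin{proof}
First let $j=1$. The operators $a=1+s$ and $b=1+t$ are self-adjoint, and $a^2=b^2=0$. Put
\[
E=\ker a\cap\ker b,\qquad L=aV+E .
\]
Since $aV\subseteq\ker a$ and $bV\subseteq\ker b$, we have
\[
L^\perp=\ker a\cap(aV+bV)=aV+(\ker a\cap bV)\subseteq L .
\]
Hence $V\sim L/L^\perp$. As $aV\subseteq L^\perp$, some subspace $E_0$ of $E$ maps isomorphically onto $L/L^\perp$. Then $E_0$ is nondegenerate and $E_0\sim V$. By Lemma \ref{wall}, the anisotropic part of $E_0$ is $A_1$.

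Now $E_0\subseteq\ker N$, and the map $\ker N\to M_1$ preserves the form. It is therefore injective on $E_0$, and $A_1$ embeds in $M_1$.

For $j=2i+1$ we shorten the Jordan blocks, as is done in a different way in \cite{GV,GSV}. The operator $z=u+u^{-1}=u^{-1}N^2$ is self-adjoint and commutes with $s$ and $t$. So $\widetilde V=V/\ker z^i$, with the form $\langle z^iv,w\rangle$, is a Hermitian space on which $s$ and $t$ induce unitary involutions.

A decomposition of $V$ into blocks $B_l(c)$ induces an orthogonal decomposition of $\widetilde V$. A block with $l\le2i$ disappears. A block with $l>2i$ and generator $v$ becomes a single Jordan block of size $l-2i$, with
\[
\langle z^iN^{l-2i-1}v,v\rangle=\langle N^{l-1}v,v\rangle=c .
\]
Thus $M_l(\widetilde V)\cong M_{l+2i}(V)$ for all $l\ge1$. The case $j=1$ for $\widetilde V$ is now the required statement for $V$.
\end{proof}

\subsection{The unipotent part: sufficiency}

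The modules in the next proof are string and band modules in the sense of the classification of representations of dihedral $2$-groups \cite{Ri}. That classification suggested the construction, but we do not use it.

\begin{lemma}\label{construct}
Let $c\in k^\times$ and $r\ge1$. If $r$ is odd, then $B_{r+1}(c)$ is strongly real. If $r$ is even, then $B_{r+1}(c)\perp B_{r-1}(c)$ is strongly real.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $K$-algebra generated by $a,b$ subject to $a^2=b^2=0$. It has a basis consisting of $1$ and the alternating words $a_d=aba\cdots$ and $b_d=bab\cdots$ of each length $d\ge1$. Let $*$ be the semilinear anti-automorphism fixing $a$ and $b$. It fixes $a_d$ and $b_d$ for odd $d$, and exchanges them for even $d$.

Define a linear map $\phi:\Lambda\to K$ that vanishes on all words of length other than $r$, with
\[
(\phi(a_r),\phi(b_r))=\begin{cases}(c,0)&r\text{ odd},\\ (\omega c,\bar\omega c)&r\text{ even}.\end{cases}
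\]
Then $\phi(x^*)=\overline{\phi(x)}$, so $\langle x,y\rangle=\phi(y^*x)$ is a Hermitian form on $\Lambda$. Its radical is a graded left ideal containing all words of length greater than $r$. Let $W=\bigoplus_{d=0}^rW_d$ be the quotient by the radical.

Words of length $d$ pair only with words of length $r-d$. For $d=0$ and $d=r$ this pairing has rank one. For $0<d<r$ its matrix, with the words suitably ordered, is $\operatorname{diag}(\phi(a_r),\phi(b_r))$. Hence $\dim W_0=\dim W_r=1$, and the other $W_d$ have dimension $1$ for odd $r$ and dimension $2$ for even $r$. So $\dim W$ is $r+1$ or $2r$, respectively.

Left multiplication by $s=1+a$ and by $t=1+b$ gives unitary involutions of $W$. Put $u=st$, $N=u+1$ and $T=a+b=s+t$. Then
\[
N=sT,\qquad Ts=tT,\qquad Tt=sT,\qquad T^d=a_d+b_d\quad(d\geq 1).
\]
So $N^d=w_dT^d$, where $w_d$ is a product of copies of $s$ and $t$. On $W$ it follows that $N^{r+1}=0$ and $N^r=T^r$. Thus $\langle N^r1,1\rangle=\phi(T^r)=c$, and by Lemma \ref{wall} the pair $(W,u)$ has an orthogonal summand $B_{r+1}(c)$. For odd $r$ this summand is all of $W$.

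Let $r$ be even. For $d\ge1$ we have $Ta_d=b_{d+1}$ and $Tb_d=a_{d+1}$, so $W/TW$ is spanned by $1$ and $a$. Since $N=sT$, the element $u$ has at most two Jordan blocks. Therefore $(W,u)\cong B_{r+1}(c)\perp B_{r-1}(c')$ for some $c'$.

The $W_d$ with $d>r/2$, together with $a_{r/2}$, span a subspace of dimension $r$. It is totally isotropic, because $a_{r/2}^*a_{r/2}=0$. So $W$ is hyperbolic, and by Lemma \ref{wall} so is $[c]\perp[c']$. Hence $[c']\cong[-c]=[c]$, and we may take $c'=c$.
\end{proof}

Now let $u$ be unipotent and satisfy condition (a) of Theorem \ref{field}. For odd $j$ write $M_j\cong A_j\perp R_j$. By definition $M_j\perp A_{j+2}\sim A_j$, so $R_j\perp A_{j+2}$ is hyperbolic. In characteristic two this means that $R_j\sim A_{j+2}$. As $A_{j+2}$ is anisotropic,
\[
M_j\cong A_j\perp A_{j+2}\perp(\text{a hyperbolic space}).
\]
Diagonalize each $A_j$, and match the copy of $A_{j+2}$ in $M_j$ with its copy in $M_{j+2}$. By Lemma \ref{wall}, $(V,u)$ is an orthogonal sum of pairs of the forms
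\[
B_1(c),\qquad D_j,\qquad B_{2i}(c),\qquad B_{j+2}(c)\perp B_j(c)\quad(j\text{ odd}).
\]
On the first of these $u=1$. The second is strongly real by Section \ref{prelim}, and the last two by Lemma \ref{construct}. So $u$ is strongly real.

\subsection{The part without eigenvalue one}

\begin{lemma}\label{descent}
If $S$ is a self-adjoint operator on a Hermitian space $(P,\psi)$, then $P$ has a basis in which $\psi$ and $S$ both have matrices over $k$.
\end{lemma}

\begin{proof}
Regard $S$ as a $k$-linear map. The projections onto its primary components lie in $k[S]$, so they are $K$-linear and self-adjoint. We may therefore assume that the minimal polynomial of $S$ over $k$ is $p^j$, with $p$ irreducible and $j\geq 1$.

Choose $v$ with $\psi(p(S)^{j-1}v,v)\ne0$, and put $P_0=k[S]v\cong k[X]/(p^j)$. On $P_0$ the form $\psi$ takes values in $k$. Its radical there is a submodule not containing $p(S)^{j-1}v$, and hence is zero. A $k$-basis of $P_0$ thus has an invertible Gram matrix. It is therefore a $K$-basis of a nondegenerate $S$-invariant subspace, and in this basis both matrices are over $k$. Apply induction to the orthogonal complement.
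\end{proof}

Assume that $g+1$ is invertible on $V$. It remains to show that $g$ is strongly real if and only if condition (b) holds.

Suppose $g=st$ with $s,t$ unitary involutions, and put $a=1+s$ and $b=1+t$. Then $a+b=s(g+1)$ is invertible. The subspaces $P=aV$ and $Q=bV$ are totally isotropic and span $V$, so $V=P\oplus Q$ and $\dim P=\dim Q$. On $P$ the map $b$ agrees with $a+b$, so $b:P\to Q$ is bijective.

Hence $\psi(v,w)=\langle bv,w\rangle$ is a nondegenerate Hermitian form on $P$. The operator $S=ab|_P$ is self-adjoint for $\psi$, because $bab$ is self-adjoint on $V$. Take a basis $(p_i)$ of $P$ as in Lemma \ref{descent}. In the basis $(p_i,bp_i)$ of $V$, the Gram matrix and the matrices of $a$ and $b$ are over $k$. This proves (b).

Conversely, let $V_k$ be the $k$-span of a basis as in (b). The form on $V_k$ is nondegenerate, symmetric and $g$-invariant. Every vector of $V_k$ has the form $gv+v$ with $v\in V_k$, and
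\[
\langle gv+v,gv+v\rangle=2\langle v,v\rangle+2\langle gv,v\rangle=0 .
\]
So the form is alternating. By \cite{Go,EN}, $g$ is a product of two involutions of $Sp(V_k)$, and these extend to unitary involutions of $V$. This completes the proof of Theorem \ref{field}. \qed

\section{Finite fields: proofs of Theorem \ref{even} and Corollary \ref{count}}

From now on $k=\F_q$, $K=\F_{q^2}$ and $G=U(V)=GU_n(q)$. For $g\in G$ and $\zeta,\lambda\in C$ put
\[
\R(g,\zeta,\lambda)=\{h\in G:\ hgh^{-1}=\zeta g^{-1},\ h^2=\lambda\}.
\]
For $g\in H$, the definition of strong reality reads
\begin{equation}\label{lift}
gZ\text{ is strongly real in }H/Z\iff \R(g,\zeta,\lambda)\cap H\ne\varnothing\ \text{ for some }\zeta,\lambda\in Z .
\end{equation}
The next lemma holds for every $q$.

\begin{lemma}\label{generic}
Let $g$ be $\zeta$-real, with $g^2-\zeta$ invertible, and let $\lambda\in C$. Then $n$ is even, $\R(g,\zeta,\lambda)$ is nonempty, and all its elements have determinant $(-\lambda)^{n/2}$.
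\end{lemma}

\begin{proof}
Write $G=\mathbf G^F$, where $\mathbf G=GL_n(\overline{\F}_q)$ and $F$ is the usual Steinberg map. Let $\mathcal X$ be the set of $h\in\mathbf G$ satisfying the two equations that define $\R(g,\zeta,\lambda)$. It is $F$-stable.

The eigenvalues of $g$ fall into two-element sets $\{\alpha,\zeta/\alpha\}$. Choose one eigenvalue from each set. Let $P$ be the sum of the generalized eigenspaces for the chosen eigenvalues, and let $Q$ be the sum of the others.

Every $h\in\mathcal X$ exchanges $P$ and $Q$. The map $h\mapsto\varphi=h|_P$ is a bijection from $\mathcal X$ to the set of isomorphisms $\varphi:P\to Q$ with $\varphi g=\zeta g^{-1}\varphi$; the inverse is given by $h|_Q=\lambda\varphi^{-1}$. Such isomorphisms exist because $g$ is $\zeta$-real. Thus $n$ is even, $\mathcal X\neq\varnothing$, and each $h\in\mathcal X$ is similar to a sum of $n/2$ blocks $\left(\begin{smallmatrix}0&\lambda\\1&0\end{smallmatrix}\right)$. This gives the determinant.

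The elements corresponding to $\varphi$ and $\varphi'$ are conjugate under $1_P\oplus\varphi'\varphi^{-1}\in C_{\mathbf G}(g)$. So for $h\in\mathcal X$ we have $F(h)=xhx^{-1}$ with $x\in C_{\mathbf G}(g)$. This centralizer is $F$-stable, and it is connected because it is the unit group of an algebra. By the Lang--Steinberg theorem, $x=F(y)^{-1}y$ for some $y\in C_{\mathbf G}(g)$. Then $yhy^{-1}\in\mathcal X$ is fixed by $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Over a finite field, Hermitian spaces are determined by their dimension. So $A_j$ has dimension $0$ or $1$, according to the parity of $m_j+m_{j+2}+\cdots$. Condition (a) of Theorem \ref{field} therefore says exactly that $\mu_1(g)$ is admissible.

Apply Theorem \ref{field} on $\ker N^n$, and Lemma \ref{generic} with $\zeta=\lambda=1$ on $N^nV$. This shows that $g$ is strongly real in $G$ if and only if $g$ is $1$-real and $\mu_1(g)$ is admissible.

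The group $Z$ has odd order, so in \eqref{lift} we can write $\zeta=\alpha^2$ and $\lambda=\beta^2$ with $\alpha,\beta\in Z$. Then $h\in\R(g,\zeta,\lambda)$ if and only if $\beta^{-1}h$ is an involution of $G$ inverting $\alpha^{-1}g$. Involutions have determinant $1$ in characteristic two, so every such $h$ lies in $H$. Hence $gZ$ is strongly real if and only if $\alpha^{-1}g$ is strongly real in $G$ for some $\alpha\in Z$. This is the stated condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
List the odd parts of an admissible partition in decreasing order and group them consecutively. This gives pairs $(j,j)$, pairs $(j+2,j)$, and possibly a final part $1$. Each pair $(j+2,j)$ occurs at most once, and every collection subject to this restriction arises exactly once. The even parts are arbitrary. So admissible partitions have generating function
\[
(1+x)\prod_{i\ge1}\frac{1+x^{4i}}{(1-x^{4i-2})(1-x^{2i})}.
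\]

The remaining data of a real class are the polynomials $f_j=\prod_{\alpha\ne1}(X-\alpha)^{m_j(\alpha)}$. Their multisets of roots are subject only to invariance under $\alpha\mapsto\alpha^{-1}$ and $\alpha\mapsto\alpha^q$. Thus $f_j=X^dp(X+X^{-1})$, where $p\in\F_q[X]$ is an arbitrary monic polynomial with $p(0)\ne0$ and $d=\deg p$. These data contribute the factor $\prod_{j\ge1}(1-x^{2j})/(1-qx^{2j})$. Multiply the two series and use Euler's identity $\prod_i(1-x^{4i-2})^{-1}=\prod_i(1+x^{2i})$.
\end{proof}

\section{Odd characteristic: proof of Theorem \ref{odd}}

Let $q$ be odd. Every $\lambda\in C$ has a square root $\beta\in K$. The norm $\varepsilon(\lambda)=\beta\bar\beta=\lambda^{(q+1)/2}$ is $1$ if $\lambda\in C^2$ and $-1$ otherwise. For $\lambda=1$, the first assertion of the next lemma is due to \cite{GSV}.

\begin{lemma}\label{unip}
Let $u\in G$ be unipotent and let $\lambda\in C$. Then $\R(u,1,\lambda)\neq\varnothing$ if and only if $m_j$ is even whenever $(-1)^j=\varepsilon(\lambda)$. Suppose this holds.
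\begin{enumerate}
\item[(i)] If all blocks have even size, then every element of $\R(u,1,\lambda)$ has determinant $(-\lambda)^{n/2}$.
\item[(ii)] If $\lambda=1$ and some block has odd size, then both determinants $\pm1$ occur in $\R(u,1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta^2=\lambda$ and $\varepsilon=\beta\bar\beta$. Here $Y=2\theta(u-1)(u+1)^{-1}$, so $h$ inverts $u$ if and only if $hY=-Yh$.

Let $h\in\R(u,1,\lambda)$. It acts on $M_j$ and multiplies the form on $M_j$ by $(-1)^{j-1}$. The space $M_j$ is the sum of the eigenspaces of $h$ for $\pm\beta$, and on each of these $h$ multiplies the form by $\varepsilon$. If $(-1)^j=\varepsilon$, both eigenspaces are therefore totally isotropic, and $m_j$ is even.

Conversely, assume the parity condition. By Lemma \ref{wall}, $(V,u)$ is an orthogonal sum of pairs $D_j$ with $(-1)^j=\varepsilon$ and blocks $B_j(1)$ with $(-1)^{j-1}=\varepsilon$. On $D_j$ take $h=\widehat{\beta\sigma}$, where $\sigma\in GL(P)$ is an involution inverting $u|_P$. On $B_j(1)$ put
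\[
hY^iv=(-1)^i\beta\,Y^iv .
\]
This map is unitary because $(-1)^{j-1}\varepsilon=1$. In both cases $h^2=\lambda$ and $h$ inverts $u$.

If $\lambda=1$, the blocks of odd size occur as summands $B_j(1)$. Changing the sign of $h$ on one of them proves (ii).

If all blocks have even size, then $Y$ induces isomorphisms
\[
Y^{2i}V/Y^{2i+1}V\longrightarrow Y^{2i+1}V/Y^{2i+2}V\qquad(i\ge0).
\]
They anticommute with every $h\in\R(u,1,\lambda)$. So $\beta$ and $-\beta$ have the same multiplicity as eigenvalues of $h$, which proves (i).
\end{proof}

\begin{proposition}\label{twist}
Let $q$ be odd, let $g\in G$ be $\zeta$-real, and let $\lambda\in C$.
\begin{enumerate}
\item[(i)] Suppose $\lambda\notin C^2$. Then $\R(g,\zeta,\lambda)\ne\varnothing$ if and only if $\zeta\notin C^2$ or $g$ is $\zeta$-symplectic. In that case $n$ is even and every element of $\R(g,\zeta,\lambda)$ has determinant $(-\lambda)^{n/2}$.
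\item[(ii)] Suppose $\zeta,\lambda\in C^2$. Then $\R(g,\zeta,\lambda)\ne\varnothing$ if and only if $g$ is $\zeta$-orthogonal. Assume that it is. If $g$ has a $\zeta$-special block of odd size, then $\R(g,\zeta,1)$ meets $SU_n(q)$. Otherwise $n$ is even and every element of $\R(g,\zeta,\lambda)$ has determinant $(-\lambda)^{n/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\alpha,\beta\in K$ with $\alpha^2=\zeta$ and $\beta^2=\lambda$. Let $V_{\pm\alpha}$ be the generalized eigenspaces of $g$ for $\pm\alpha$, and put $V'=(g^2-\zeta)^nV$. Then
\[
V=(V_\alpha\oplus V_{-\alpha})\perp V',
\]
and every $h$ with $hgh^{-1}=\zeta g^{-1}$ preserves all three summands. Lemma \ref{generic} applies on $V'$.

If $\zeta\in C^2$, then $\alpha\in C$ and $V_\alpha\perp V_{-\alpha}$. On $V_{\pm\alpha}$, the equation $hgh^{-1}=\zeta g^{-1}$ says that $h$ inverts the unipotent isometry $\pm\alpha^{-1}g$. Lemmas \ref{generic} and \ref{unip} now give (ii), and also the existence criterion in (i) for $\zeta\in C^2$.

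If $\zeta\notin C^2$, then $\alpha\bar\alpha=-1$, so $V_\alpha$ and $V_{-\alpha}$ are totally isotropic. On their sum $g=\hat x$, where $x=g|_{V_\alpha}$. Let $\sigma\in GL(V_\alpha)$ be an involution inverting the unipotent element $\alpha^{-1}x$. Then $h=\widehat{\beta\sigma}$ satisfies $h^2=\lambda$ and $hgh^{-1}=\zeta g^{-1}$ on this sum. With Lemma \ref{generic}, this shows that $\R(g,\zeta,\lambda)\neq\varnothing$.

Finally, let $\lambda\notin C^2$ and let $h\in G$ satisfy $h^2=\lambda$. Since $\beta\bar\beta=-1$, the two eigenspaces of $h$ are totally isotropic. They therefore have equal dimension, so $n$ is even and $\det h=(-\lambda)^{n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
If $h\in\R(g,\zeta,\lambda)\cap H$, then $hg\in\R(g,\zeta,\zeta\lambda)\cap H$. So in \eqref{lift} we may assume that either $\lambda\notin C^2$, or both $\zeta$ and $\lambda$ lie in $C^2$. An element $h\in G$ lies in $H$ if and only if $\det h\in\det H$. By Proposition \ref{twist}, the first possibility occurs exactly under condition (b), and the second exactly under condition (a).
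\end{proof}

\section{Real classes: proof of Theorem \ref{real}}

Now $q$ is arbitrary. As in \cite{GS,SV}, we compare the determinant of one reversing element with the determinants in the centralizer. The next lemma is known (see \cite{Ma} and \cite[\S2.2]{SV}); we include a proof.

\begin{lemma}\label{cent}
If $e$ is the greatest common divisor of the sizes of the Jordan blocks of $g\in G$, then $\det C_G(g)=C^e$.
\end{lemma}

\begin{proof}
Form $N$ and the spaces $M_j$ from the unipotent part of $g$ in its Jordan decomposition. An element $x\in C_G(g)$ acts unitarily on each $M_j$. The space $\ker N^i/\ker N^{i-1}$ is filtered by the images of the subspaces $N^{j-i}\ker N^j$ for $j\ge i$, and the factors are $x$-isomorphic to the $M_j$. Hence $\det x=\prod_j\det(x|_{M_j})^j\in C^e$.

Conversely, by the classification of conjugacy classes, $g$ is conjugate to an orthogonal sum of elements $s_j\otimes u_j$, one for each block size $j$ that occurs. Here $u_j\in GU_j(q)$ is regular unipotent, and $s_j$ is a semisimple unitary element in which each eigenvalue $\alpha$ has multiplicity $m_j(\alpha)$.

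The element $s_j$ lies in an $F$-stable maximal torus $\mathbf T$ of the corresponding general linear group. The kernel of $\det$ on $\mathbf T$ is connected, so $\det\mathbf T^F=C$ by the Lang--Steinberg theorem. For $y\in\mathbf T^F$, the element $y\otimes1$ commutes with $s_j\otimes u_j$ and has determinant $(\det y)^j$. Thus $C^j\subseteq\det C_G(g)$ for every block size $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
The element $gZ$ is real if and only if, for some $\zeta\in Z$, the set
\[
\R_\zeta=\{h\in G:\ hgh^{-1}=\zeta g^{-1}\}
\]
meets $H$. This set is empty unless $g$ is $\zeta$-real. Fix $\zeta$ such that $g$ is $\zeta$-real. Then $\R_\zeta$ is a coset of $C_G(g)$, and we must show that it misses $H$ exactly in the exceptional case of the theorem.

Let $f=[G:H]$, so that $\det H=C^f$. With $e$ as in Lemma \ref{cent}, put $r=\gcd(e,f)$. Then $r$ divides both $n$ and $q+1$. The exceptional case is the one in which $q\equiv3\pmod 4$, $n$ is even and $n_2\mid r$. By Lemma \ref{cent}, for any $h\in\R_\zeta$,
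\[
\R_\zeta\cap H\ne\varnothing\iff\det h\in C^eC^f=C^r .
\]

Suppose $r$ is odd. Since $h^2\in C_G(g)$, we have $(\det h)^2\in C^r$. The group $C/C^r$ has odd order, so $\det h\in C^r$.

Suppose $r$ is even. Then $q$ is odd and all blocks of $g$ have even size, so $g$ is $\zeta$-symplectic. By Proposition \ref{twist}(i), for every $\lambda\in C\setminus C^2$ there is $h\in\R_\zeta$ with $\det h=(-\lambda)^{n/2}$.

If $q\equiv1\pmod4$, take $\lambda=-1$, which gives $\det h=1$. If $q\equiv3\pmod4$, then $-1\in C^2$, so we may take $-\lambda$ to be a generator of $C$. Then $\det h\in C^r$ if and only if $r\mid n/2$. As $r\mid n$, this fails exactly when $n_2\mid r$.
\end{proof}

\end{document}
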